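\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\JJ{\mathcal J}
\def\HH{\mathcal H}
\def\XX{\mathcal X}
\def\us{\underline{s}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A zero--infinity law for hairs]{A zero--infinity law for the Hausdorff measure of hairs without endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\lambda<1/e$ the Julia set of $\lambda e^z$ is a disjoint union of
curves, its hairs. Karpi\'nska proved that removing their endpoints leaves a set
of Hausdorff dimension~$1$. Bergweiler and Wang found gauge functions for which
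this set has measure zero and others for which it has infinite measure.
We give a short, elementary proof of their results. It shows that the measure is
zero or infinite for every gauge function, and decides which case occurs.
\end{abstract}
\maketitle

\section{Introduction and main results}

The iterates of an entire function $f$ divide the plane into the \emph{Fatou set}
$\FF(f)$, the largest open set on which they are normal, and the \emph{Julia set}
$\JJ(f)$, consisting of all other points; background can be found in~\cite{Be93}.
Throughout this paper we consider $E(z)=\lambda e^z$ with $0<\lambda<1/e$. On the
real axis this map has an attracting fixed point $\alpha<1$ and a repelling fixed
point $\beta>1$.

By the work of Devaney and Krych~\cite{DK}, the set $\JJ(E)$ is a disjoint union of
\emph{hairs}, that is, of simple curves which start at a finite \emph{endpoint} and
tend to~$\infty$. We write $\CC$ for the set of all endpoints. While $\JJ(E)$ has
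Hausdorff dimension~$2$, as shown by McMullen~\cite{Mc}, Karpi\'nska~\cite{Ka}
discovered that $\JJ(E)\setminus\CC$ has only dimension~$1$. Her theorem was extended
to a class of entire functions of finite order by Bara\'nski~\cite{Ba} and to Zorich
maps by Bergweiler~\cite{Be10}.

Finer information is given by the Hausdorff measure $\HH^h$ with respect to a gauge
function~$h$. It was studied for $\JJ(E)$ by Peter~\cite{Pe} and for
$\JJ(E)\setminus\CC$ by Bergweiler and Wang~\cite{BW}. Our aim is a simple proof of
the two main results of~\cite{BW}. The first one is the case $r>1$ of the following
theorem; see~\cite[Theorem~1.1]{BW}.

\begin{theorem}\label{thm1}
If $r>0$ and $h(t)=t/(\log(1/t))^r$, then $\HH^h(\JJ(E)\setminus\CC)=0$.
\end{theorem}

The second one is stated in terms of the fractional iterates of the inverse
$L(x)=\log(x/\lambda)$ of~$E$. Let $S$ be the entire solution of Schr\"oder's equation
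$S(\beta z)=E(S(z))$ with $S(0)=\beta$ and $S'(0)=1$. It is an increasing bijection
from $[0,\infty)$ onto $[\beta,\infty)$, and one puts
\begin{equation}\label{frac}
L^r(x)=S\bigl(\beta^{-r}S^{-1}(x)\bigr)\quad\text{for } x\geq\beta \text{ and } r>0.
\end{equation}

\begin{theorem}\label{thm2}
Let $h(t)=t/L^r(1/t)$. Then $\HH^h(\JJ(E)\setminus\CC)$ is infinite if $r>1$ and
zero if $0<r\leq 1$.
\end{theorem}

Here the case $r>1$ is~\cite[Theorem~1.2]{BW}, and the other case shows that this
range is best possible. Both theorems follow at once from a criterion which applies
to all gauge functions and does not mention fractional iterates.

\begin{theorem}\label{thm3}
Let $h$ be a gauge function.
\begin{itemize}
\item[$(i)$] If there are $v,b$ with $\beta<v<b$ such that, for all large $n$,
\begin{equation}\label{crit}
h(t)\geq\frac{t}{E^n(v)}\quad\text{whenever}\quad
\frac{1}{E^{n+1}(b)}\leq t\leq\frac{1}{E^n(b)},
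\end{equation}
then $\HH^h(\JJ(E)\setminus\CC)=\infty$.
\item[$(ii)$] If there are no such $v,b$, then $\HH^h(\JJ(E)\setminus\CC)=0$.
\end{itemize}
\end{theorem}

Let us compare the proofs. Bergweiler and Wang describe $\JJ(E)\setminus\CC$ by means
of the Schleicher--Zimmer parametrization of hairs~\cite{SZ} and the concavity of~$L^r$.
They then estimate the measure of sets of points escaping in a thin region
\cite[Theorem~1.3]{BW}, using a measure on nested preimages of squares due to
Karpi\'nska and Urba\'nski~\cite{KU}, Koebe's distortion theorem and a Vitali type
covering lemma. We need none of these tools, and we do not reprove that auxiliary
theorem, which allows more general regions.

Instead we count curves. The idea is that the hairs whose itineraries grow like
$E^n(v)$ look, at the scale $1/E^{n+1}(b)$, like roughly $E^n(v)$ separate curves.
For $(ii)$ we cover these curves by sets of one common size. For $(i)$ we note that
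covering an arc of a hair costs at least its diameter, and we average over the
itineraries. This is the familiar way of applying the mass distribution principle to
product sets; cf.~\cite[Chapter~7]{Fa}. The only result from dynamics that we
quote is the theorem of Devaney and Krych.

Section~\ref{s2} fixes the notation for Hausdorff measure, and section~\ref{s3}
contains a growth estimate for real orbits. In section~\ref{s4} we prove two lemmas
about hairs. Theorem~\ref{thm3} is proved in section~\ref{s5}, and
Theorems~\ref{thm1} and~\ref{thm2} are deduced in section~\ref{s6}.

\section{Hausdorff measure}\label{s2}

By a \emph{gauge function} we mean a continuous increasing function
$h\colon[0,t_0)\to[0,\infty)$ which vanishes exactly at~$0$. For $A\subset\C$ one defines
\[
\HH^h(A)=\lim_{\delta\to0}\,\inf\Bigl\{\sum_j h(\diam A_j)\colon
A\subset\bigcup_j A_j,\ \diam A_j\leq\delta\Bigr\},
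\]
the covers being finite or countable; see~\cite{Fa}. It is immediate from the
definition that $\HH^h$ is countably subadditive and is not increased by maps with
Lipschitz constant at most~$1$.

\section{Growth of iterates}\label{s3}

From now on a subscript on one of the letters $a,b,c,u,v,w,x,y,z$ denotes an iterate.
Thus $z_n=E^n(z)$, $v_n=E^n(v)$, and so on. We have $E'=E$ and $|E(z)|=E(\re z)$, so
$(E^n)'(z)=z_1\cdots z_n$. For real $x$ and $n\geq1$ induction gives
\begin{equation}\label{forward}
|z_n|\leq x_n\quad\text{and}\quad |(E^n)'(z)|\leq x_1\cdots x_n
\quad\text{if }\re z\leq x .
\end{equation}

\begin{lemma}\label{growth}
If $\beta\leq x<y$ and $K>0$, then $(x_0x_1\cdots x_n)^K=o(y_n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $u\in(x,y)$. As $E^n$ is convex on the real axis,
\[
u_n-x_n\geq(u-x)\,x_1\cdots x_n\quad\text{and}\quad y_n-u_n\geq(y-u)\beta^n .
\]
The first inequality gives $x_0\cdots x_n=O(u_n)$. The second gives
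$y_{n+1}/u_{n+1}=\exp(y_n-u_n)\to\infty$, and therefore
$u_{n+1}^K/y_{n+1}=\lambda^{K-1}\exp(Ku_n-y_n)\to0$.
\end{proof}

\section{Hairs and endpoints}\label{s4}

Let $H=\{z\colon\re z\geq\beta\}$. The branches of $E^{-1}$ on $H$ are
\[
L_k(z)=\log(z/\lambda)+2\pi ik,\quad k\in\Z,
\]
where $\log$ is the principal branch. For $x\geq\beta$ the map $L_k$ sends the
half-plane $\{\re z\geq x_1\}$ into $\{\re z\geq x\}$, and $|L_k'(z)|=1/|z|\leq1/x_1$
there. Hence every composition $\phi$ of $n$ such branches maps $H$ into itself and satisfies
\begin{equation}\label{backward}
|\phi'(z)|\leq\frac{1}{x_1\cdots x_n}\quad\text{if }\re z\geq x_n .
\end{equation}

We recall the theorem of Devaney and Krych~\cite{DK}; see
also~\cite[Proposition~3.2]{DG}. The set $\JJ(E)$ consists of those $z$ for which
$z_n\in H$ for all $n\geq0$. Each such $z$ has an \emph{itinerary}
$\us=(s_0,s_1,\dots)$, defined by $z_n=L_{s_n}(z_{n+1})$, so that
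\begin{equation}\label{strip}
|\im z_n-2\pi s_n|<\pi/2 .
\end{equation}
The set $\JJ_{\us}$ of points with itinerary $\us$ is either empty or a hair. This means
that it is the image of $[0,\infty)$ under a continuous injection tending to~$\infty$,
the image of $0$ being the endpoint. By~\eqref{strip}, the real part tends to $+\infty$
along each hair.

Our first lemma supplies many hairs crossing a fixed vertical strip. The proof is the
usual argument with nested compact sets.

\begin{lemma}\label{cross}
Let $v\geq\beta$, and let $\us$ be a sequence of integers with $0\leq s_n\leq v_n$ for all~$n$.
Then every number greater than $v+3$ is the real part of a point of
$\JJ_{\us}\setminus\CC$.
\end{lemma}

\begin{proof}
Put $D_n=\{z\in H\colon|z|\leq e^3v_n\}$. For $z\in D_{n+1}$ we have
$\beta\leq\re L_{s_n}(z)\leq v_n+3$ and hence
\[
|L_{s_n}(z)|\leq v_n+3+2\pi v_n+\pi/2\leq e^3v_n .
\]
Thus $L_{s_n}(D_{n+1})\subset D_n$, and the non-empty compact sets
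$(L_{s_0}\circ\dots\circ L_{s_n})(D_{n+1})$ are nested. A point $w$ of their
intersection lies in $\JJ_{\us}$ and satisfies $\re w\leq v+3$. Now follow the hair from
$w$ to~$\infty$.
\end{proof}

For $\beta<v<a$ we put
\[
\XX(v,a)=\{z\in\JJ(E)\colon \re z_n\geq a_n\text{ and }|\im z_n|\leq v_n+\pi
\text{ for all }n\geq0\}.
\]
The second lemma is a variant of~\cite[Theorem~1.4]{BW}, and its idea goes back
to~\cite{Ka}. We prove it with the head-start argument of Rottenfu{\ss}er, R\"uckert,
Rempe and Schleicher~\cite[Section~4]{RRRS}. Related estimates appear in~\cite{RRS}
and~\cite{CHW}.

\begin{lemma}\label{head}
The orbit of every point of $\JJ(E)\setminus\CC$ meets one of the sets $\XX(v,a)$.
\end{lemma}

\begin{proof}
For points $z,w$ of a hair $\JJ_{\us}$ write $z\succ w$ if $\re z_k>\re w_k+2$ for
some $k\geq0$. Suppose that this holds, and choose $v,a$ with $\re w_k<v<a<\re z_k-2$.
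By~\eqref{forward} and~\eqref{strip},
\[
|w_{k+n}|\leq v_n\quad\text{and}\quad|\im z_{k+n}|\leq v_n+\pi\quad\text{for }n\geq1 .
\]
Moreover, $\re z_{k+n}\geq a_n+2$ for all $n\geq0$. Indeed, this is true for $n=0$, and
if it is true for $n-1$, then
\[
\re z_{k+n}\geq|z_{k+n}|-|\im z_{k+n}|\geq e^2a_n-a_n-\pi\geq a_n+2 .
\]
So $z\succ w$ implies that $z_{k+1}\in\XX(v_1,a_1)$. It also implies that
$\re z_n>\re w_n$ for all large $n$, and thus it excludes $w\succ z$.

On the other hand, if $z\neq w$, then $z\succ w$ or $w\succ z$. For~\eqref{backward} with
$x=\beta$ gives $|z_n-w_n|\geq\beta^n|z-w|\to\infty$, while $|\im(z_n-w_n)|<\pi$.

Now let $w$ be the endpoint of $\JJ_{\us}$. The connected set $\JJ_{\us}\setminus\{w\}$ is the
disjoint union of the relatively open sets $\{z\colon z\succ w\}$ and
$\{z\colon w\succ z\}$. The first of them contains all points of the hair with large real part.
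Hence it is all of $\JJ_{\us}\setminus\{w\}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{s5}

\begin{proof}[Proof of $(i)$]
Replacing $v,b$ by $v_k,b_k$ only shifts the index in~\eqref{crit}. By
Lemma~\ref{growth} we may therefore assume that $a:=v+4<b$. Let $N$ be so large
that~\eqref{crit} holds and $a_1\cdots a_n\leq b_n$ for all $n\geq N$. We equip
\[
\Sigma=\prod_{n=0}^\infty\{0,1,\dots,\lfloor v_n\rfloor\}
\]
with the product $\mu$ of the uniform probability measures on the factors.

Let $Y=\{z\in\JJ(E)\setminus\CC\colon\re z\leq a\}$, and let $(A_j)$ be a cover of $Y$ by
subsets of $Y$ with diameters $d_j\leq1/b_N$. Sets with $d_j=0$ cover only countably many
points and will be ignored.

Given $j$, choose $n\geq N$ with $1/b_{n+1}\leq d_j\leq1/b_n$. For $0\leq k\leq n$ we have
$\diam E^k(A_j)\leq a_1\cdots a_n\,d_j\leq1$ by~\eqref{forward}. So, by~\eqref{strip}, the
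itineraries of all points of $A_j$ begin with the same entries $s_0,\dots,s_n$. Let
$\Sigma_j$ be the set of sequences in $\Sigma$ which begin with these entries.
Then~\eqref{crit} gives
\[
d_j\,\mu(\Sigma_j)\leq\frac{d_j}{v_{n-1}v_n}\leq\frac{h(d_j)}{v_{N-1}} .
\]

For every $\us\in\Sigma$, Lemma~\ref{cross} shows that the real parts of the points of
$Y\cap\JJ_{\us}$ fill the interval $(v+3,v+4)$. Since $A_j$ can meet $\JJ_{\us}$ only if
$\us\in\Sigma_j$, this yields
\[
\sum_{j\colon \us\in\Sigma_j}d_j\geq1 .
\]
Integrating with respect to $\mu$ we obtain
\[
1\leq\sum_jd_j\,\mu(\Sigma_j)\leq\frac{1}{v_{N-1}}\sum_jh(d_j).
\]
Thus $\HH^h(Y)\geq v_{N-1}$ for all large $N$, and so $\HH^h(Y)=\infty$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
The set $\XX(v,a)$ grows when $v$ increases or $a$ decreases, so rational $v$ and $a$ suffice
in Lemma~\ref{head}. There are only countably many compositions of the $L_k$, and they are
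contractions of~$H$. Hence it is enough to show that
\[
Z=\{z\in\XX(v,a)\colon\re z\leq x\}
\]
has measure zero whenever $\beta<v<a<x$. Fix $c,b$ with $v<c<b<a$. By the hypothesis,
applied to the pair $c,b$, there are arbitrarily large $n$ for which some $t$ satisfies
\begin{equation}\label{fail}
\frac1{b_{n+1}}\leq t\leq\frac1{b_n}\quad\text{and}\quad h(t)<\frac{t}{c_n}.
\end{equation}
We cover $Z$ by sets of diameter at most~$t$.

By~\eqref{strip}, the entry $s_k$ of the itinerary of a point of $Z$ satisfies
$2\pi|s_k|\leq v_k+3\pi/2$. This leaves at most $v_k/\pi+5/2$ values, which is less than $v_k$
for large~$k$. So at most $Mv_0\cdots v_n$ blocks $(s_0,\dots,s_n)$ occur in $Z$, with $M$
independent of~$n$. For each block put $\phi=L_{s_0}\circ\dots\circ L_{s_n}$ and
\[
\gamma(u)=\phi(E^{n+1}(u)),\quad a\leq u\leq x .
\]
These are the curves by which hairs are approximated in~\cite{BW,SZ}. As
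$(E^{n+1})'(u)=u_1\cdots u_{n+1}$, we see from~\eqref{backward} that $|\gamma'|\leq1$.

Let the itinerary of $z\in Z$ begin with this block. Since
$a_{n+1}\leq\re z_{n+1}\leq x_{n+1}$, we have $\re z_{n+1}=u_{n+1}$ for some $u\in[a,x]$.
For large $n$ it follows from~\eqref{backward} and Lemma~\ref{growth} that
\[
|z-\gamma(u)|=|\phi(z_{n+1})-\phi(\re z_{n+1})|
\leq\frac{v_{n+1}+\pi}{a_{n+1}}\leq\frac1{4b_{n+1}}\leq\frac t4 .
\]
Divide $[a,x]$ into at most $2x/t$ intervals of length at most $t/2$. The closed
$t/4$-neighborhoods of their images under $\gamma$ have diameter at most $t$, and they cover the
points of $Z$ belonging to the block. Doing this for all blocks, we get a cover of $Z$ whose
$h$-sum is at most
\[
Mv_0\cdots v_n\,\frac{2x}{t}\,h(t)\leq2Mx\,\frac{v_0\cdots v_n}{c_n}
\]
by~\eqref{fail}. As $n\to\infty$, both $t$ and, by Lemma~\ref{growth}, the right side tend
to~$0$. Hence $\HH^h(Z)=0$.
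\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{s6}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\beta<v<b$ and $t=1/b_{n+1}$. By Lemma~\ref{growth},
\[
t/h(t)=(b_n+\log\lambda)^r>v_n
\]
for large $n$. So~\eqref{crit} fails, and Theorem~\ref{thm3}\,$(ii)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By~\eqref{frac} the function $L^r$ is continuous and increasing, so $h$ is a gauge function.
For $b>\beta$ put $u=S(\beta^{1-r}S^{-1}(b))$. Schr\"oder's equation gives $L^r(b_{n+1})=u_n$.

If $r>1$, then $\beta<u<b$, and $t/h(t)=L^r(1/t)\leq u_n$ for $1/b_{n+1}\leq t\leq1/b_n$.
Thus~\eqref{crit} holds with $v=u$, and the measure is infinite.

If $r\leq1$, then $u\geq b$. For $t=1/b_{n+1}$ we get $t/h(t)=u_n>v_n$, whatever $v\in(\beta,b)$
is. Thus~\eqref{crit} always fails, and the measure is zero.
\end{proof}

\begin{remark}
Since $t^{1+\varepsilon}\leq t/\log(1/t)$ for $\varepsilon>0$ and small $t$, and since
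$\JJ(E)\setminus\CC$ contains arcs, Theorem~\ref{thm1} includes Karpi\'nska's theorem that this set
has dimension~$1$. Its proof uses only Lemmas~\ref{growth} and~\ref{head} and the covering
argument for~$(ii)$.
\end{remark}

\end{document}
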